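# Exact Additive Reconstruction of Dynamical Systems from a Single Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that additive models in delay coordinates can be exact. On an invariant set of topological dimension $d$ with few short periodic orbits, a generic continuous observable makes every continuous function of the state a sum of one-variable functions of $2d+1$ delay coordinates. For $d\ge2$, fewer delays generically do not even allow additive prediction. For flows, a dense set of observables also obeys an additive differential equation almost everywhere. Almost Lipschitz observables suffice, whereas generic $C^1$ or smoother ones fail for every number of delays. For the Lorenz system the generic threshold is five delays.

---

Equations inferred from data are most useful when they can be read as well as iterated. Additive models have this virtue, since each term depends on one variable and can be estimated, plotted and interpreted. Abel, Ahnert, Kurths and Mandelj [1] fitted such models in the delay coordinates of one time series. They recovered a Chua oscillator numerically, but the Lorenz and Rössler systems only qualitatively. They suspected that the topology of the attractor is the obstacle and that additivity of the original equations survives embedding, and they asked which attractors an additive system can have. We show that exact additive reconstruction is governed by the dimension of the attractor and the regularity of the observable.

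We first recall the setting. Let $T$ be a homeomorphism of a compact metric space $X$ of finite covering dimension $d$, and let $P_\ell=\{x:T^\ell x=x\}$. In the main application, $X\subset\mathbb R^n$ is invariant under the complete flow $F_t$ of a $C^\infty$ equation $\dot x=F(x)$, and $T=F_{-\tau}$. An observable $h$ defines the delay coordinates

$$\xi_j=h\circ T^j,\qquad 0\le j<m .$$

We write $\|\cdot\|$ for the supremum norm and $\dot h$ for the derivative along the flow. A property is *generic* if it holds outside a meager set.

The delay map is generically an embedding for smooth observables and large enough $m$ [2,3]. Gutman [4] proved this for continuous observables with $m=2d+1$, provided $\dim P_\ell<\ell/2$ for $\ell\le2d$. These theorems do not give the form of the equations in embedding space.

Kolmogorov [5] and Ostrand [6] found $2d+1$ functions on $X$ such that every continuous function is a sum of functions of them. Sternfeld [7] proved that $2d$ never suffice if $d\ge2$. Here the inner functions are chosen without regard to any dynamics. Applying Kolmogorov's theorem after a delay embedding gives a model with two nested layers [8]. Additive models in delay coordinates have one layer, and are used as approximations [1,9,10].

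We show that the time shifts of a single observable can themselves serve as the inner functions. Call $h$ *basic of order $m$* if every $f\in C(X)$ can be written as

$$f=\sum_{j=0}^{m-1}\phi_j(\xi_j),\qquad \phi_j\in C(\mathbb R),\quad |\phi_j|\le2\|f\|. \tag{1}$$

The delay map is then an embedding, because continuous functions separate points. Taking $f=h\circ T^{-1}$, we find that every time series $y(t)=h(x(t))$ satisfies

$$y(t+\tau)=\sum_{j=0}^{m-1}\phi_j\big(y(t-j\tau)\big). \tag{2}$$

Thus $X$ is an invariant set of an additive map, with conjugate dynamics. The hidden variables, their velocities and the forecasts at every horizon are additive too.

All our constructions use one criterion, adapted from the Baire category proof of Kolmogorov's theorem by Hedberg and Kahane [11]. Let $m$ be odd. A finite family of disjoint compact *cells* with union $G$ is *good* if, for every $x$, at most $(m-1)/2$ of the indices $0\le j<m$ have $T^jx\notin G$. Fix a dense sequence $f_k$ in the unit ball of $C(X)$. Let $U_k$ be the open set of those $h\in C(X)$ for which there are continuous $\phi_j$ with

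$$|\phi_j|\le\frac1m,\qquad \Big\|f_k-\sum_j\phi_j(\xi_j)\Big\|<1-\frac3{4m}. \tag{3}$$

*Criterion.* Every $h\in\bigcap_kU_k$ is basic. There are $\varepsilon_k>0$ such that $h\in U_k$ whenever $h$ takes distinct constant values on the cells of a good family with diameters at most $\varepsilon_k$.

*Proof.* Let $h\in\bigcap U_k$. By density and scaling, every $f$ has an additive approximation with terms bounded by $\|f\|/m$ and error at most $(1-\frac1{2m})\|f\|$. Repeating this on the residuals and summing the geometric series gives (1).

Choose $\varepsilon_k$ so that each $f_k\circ T^{-j}$, $0\le j<m$, varies by less than $1/(4m)$ on sets of diameter at most $\varepsilon_k$. Pick a point $z_C$ in each cell $C$, set $\phi_j(h(C))=f_k(T^{-j}z_C)/m$, and interpolate with $|\phi_j|\le1/m$. An index with $T^jx\in G$ contributes $f_k(x)/m$ with an error below $1/(4m^2)$. Any other index has error at most $2/m$. The total error is below $(m-1)/m+1/(4m)$, which is (3). ∎

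We now determine i) the number of delays, ii) the differential equation, iii) the admissible regularity, and iv) the obstruction for smooth observables.

**i) *The number of delays.*** *Let $m=2d+1$ and assume*

$$\lceil m/\ell\rceil\,\dim P_\ell\le d\qquad(1\le\ell\le2d). \tag{4}$$

*Then a generic $h\in C(X)$ is basic of order $2d+1$. If $d\ge2$, a generic $h$ satisfies no equation (2) with continuous $\phi_j$ and at most $2d$ delay coordinates.*

Condition (4) is stronger than Gutman's. It holds whenever these $P_\ell$ are finite, countable or zero-dimensional.

*Proof.* We put cell boundaries in general position with their own iterates, an idea due to Kulesza and Lindenstrauss [12]. We use the following fact [13]: if $K$ is compact and $\dim K<l$, the maps $K\to\mathbb R^l$ that omit $0$ are open and dense.

Let $\varepsilon\le\varepsilon_k$. Take a partition of unity $\pi_1,\dots,\pi_N$ with supports of diameter at most $\varepsilon$, and put $g_\nu=\pi_\nu-1/(2N)$. After any perturbation smaller than $1/(2N)$, the sets $\{g_\nu>0\}$ still cover $X$ and have diameter at most $\varepsilon$. Let $Z$ be the union of the zero sets of the $g_\nu$.

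Let $Y$ be $X$ or a nonempty $P_\ell$, and let $J$ be a set of $\dim Y+1$ indices in $\{0,\dots,m-1\}$. The points of $Y$ whose iterates $T^jx$, $j\in J$, are distinct form a countable union of compact sets $K$ with pairwise disjoint $T^jK$. For any choice of labels $\nu(j)$, the components of

$$\big(g_{\nu(j)}\circ T^j\big)_{j\in J}:K\to\mathbb R^{J} \tag{5}$$

can be perturbed independently, by Tietze's extension theorem. So omitting $0$ is an open and dense condition on the $g_\nu$. By Baire's theorem, one small perturbation satisfies all these conditions.

Now, for $x\in Y$, at most $\dim Y$ distinct points among $x,\dots,T^{m-1}x$ lie in $Z$. If $x$ has minimal period $\ell\le2d$, each point occurs at most $\lceil m/\ell\rceil$ times in this list. Otherwise the points are distinct. By (4), at most $d$ indices have $T^jx\in Z$ in either case.

By compactness the same holds for $\{\min_\nu|g_\nu|\le\eta\}$ with some $\eta>0$. Split $G=\{\min_\nu|g_\nu|\ge\eta\}$ according to the signs of the $g_\nu$. This is a good family with diameters at most $\varepsilon$. Given any $h$, replace it on the cells by distinct nearby constants and extend the difference by Tietze's theorem. The change tends to zero with $\varepsilon$. Hence each $U_k$ is dense, which proves the first assertion.

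Let $d\ge2$. By (4), $\dim P_\ell\le d/2<d$ for $\ell\le2d$. The countable sum theorem [13] therefore gives a compact $K$ of dimension $d$ whose images $T^jK$, $-1\le j<2d$, are pairwise disjoint. Let $\mathcal R\subset C(K)^{2d+1}$ consist of the tuples $(u_0,\dots,u_{2d-1},f)$ with $f=\sum_j\phi_j(u_j)$ for some continuous $\phi_j$.

The set $\mathcal R$ is a continuous image of a Polish space, so it has the Baire property [14]. For fixed $u_j$, the admissible $f$ form the range of a bounded linear operator between Banach spaces. By Sternfeld's theorem this operator is not onto, so its range is meager. By the Kuratowski–Ulam theorem [14], $\mathcal R$ is meager. Finally,

$$h\mapsto(\xi_0,\dots,\xi_{2d-1},h\circ T^{-1})|_K$$

is a bounded linear surjection, hence open. The preimage of $\mathcal R$ is therefore meager. ∎

**ii) *The differential equation.*** A generic continuous observable need not have a time derivative, so the model of Ref. [1] requires a separate construction.

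*Let $X$ be a compact invariant set of a smooth flow, with $d\ge1$ and $m=2d+1$. Suppose that $X$ contains finitely many equilibria, and that $P_1,\dots,P_{2m}$ contain no other points. Then a dense set of $h\in C(X)$ is basic of order $m$ and satisfies $|h(F_tx)-h(x)|\le L|t|$ for some $L=L(h)$. For such $h$ and every $s\ne0$, all trajectories obey*

$$\frac{\xi_i(t+s)-\xi_i(t)}{s}=\sum_j\phi^{s}_{ij}\big(\xi_j(t)\big), \tag{6}$$

*with continuous $\phi^s_{ij}$ bounded by $2L$. For every invariant probability measure $\mu$ there are Borel functions $\phi_{ij}$, bounded by $2L$, such that*

$$\dot\xi_i=\sum_j\phi_{ij}(\xi_j) \tag{7}$$

*at almost every time along $\mu$-almost every trajectory.*

The condition on periodic points holds for $\tau<\pi/(m\Lambda)$, where $\Lambda$ is a Lipschitz constant of $F$ near $X$, because nonconstant periodic orbits have period at least $2\pi/\Lambda$ [15].

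*Proof.* Call a compact set $D$ *sparse* if $D,TD,\dots,T^{m-1}D$ are pairwise disjoint. Small compact neighborhoods of a sparse set are sparse. Let $\mathcal A$ consist of the continuous $h$ that are constant near each equilibrium and have a continuous derivative $\dot h$ with sparse support.

Given $h\in\mathcal A$, $k$ and $0<\varepsilon\le\varepsilon_k$, we construct $h'\in\mathcal A\cap U_k$ with

$$\|h'-h\|\le\varepsilon,\qquad\|\dot h'\|\le(1+\varepsilon)\|\dot h\|+\varepsilon. \tag{8}$$

As in Fridman's Lipschitz version of Kolmogorov's theorem [16], we keep the existing variation of $h$ and open only thin gaps in it.

*Step 1: boxes.* Around the equilibria $e$, choose disjoint open balls $N_e$ of diameter below $\varepsilon$, with $h$ constant on the doubled balls. Put $Y=X\setminus\bigcup N_e$. A *box* is a flow-box chart $\Sigma\times[t^-,t^+]$ in $\mathbb R^n$, with coordinates $(\sigma,t)$ and a closed transversal disc $\Sigma$. Its *ends* are the discs $\Sigma\times\{t^\pm\}$.

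We cover $Y$ by the interiors of finitely many boxes $Q_i$ of diameter below $\varepsilon$ such that:

- $Q_i\cap T^jQ_i=\emptyset$ for $0<|j|\le2m$;
- the discs $T^j\Delta$, for all ends $\Delta$ and all $|j|<m$, are pairwise disjoint.

This follows the construction of disjoint sections in Ref. [17]. Start with finitely many small boxes that have the first property and whose middle thirds, over slightly smaller discs, cover $Y$. Treat them one at a time. An orbit segment meets a compact transversal disc only finitely often. So each $\sigma$ in the smaller disc has a disc neighborhood and two times, one in each outer third, for which the resulting ends avoid all $T^j\Delta$, $|j|\le2m$, from earlier stages. Choose finitely many of these neighborhoods that cover, and shift their end times slightly to make them all different. The boxes so obtained have both properties.

*Step 2: gaps.* The discs $T^j\Delta$ have disjoint flow-box neighborhoods, with $t=0$ on the disc. In each of these put $\theta=-\beta(\sigma)\kappa(t)$, and put $\theta=0$ elsewhere. Here $0\le\beta\le1$ is a smooth cutoff equal to $1$ near the disc. The smooth function $\kappa$ has compact support, equals $t$ near $0$, satisfies $-\varepsilon\le\kappa'\le1$, and has arbitrarily small supremum. Define

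$$h_1(x)=h(F_{\theta(x)}x),\qquad\text{so that}\qquad\dot h_1(x)=(1+\dot\theta(x))\,\dot h(F_{\theta(x)}x).$$

Then $\|\dot h_1\|\le(1+\varepsilon)\|\dot h\|$, and $\dot h_1$ vanishes near all the discs. For small $\kappa$, we have $\|h_1-h\|\le\varepsilon/2$, the support of $\dot h_1$ is sparse, and $h_1$ is constant on each $N_e$.

Choose smooth bumps $\psi_i=\beta_i(\sigma)\gamma_i(t)\in[0,1]$ supported in $Q_i$, with $\gamma_i=1$ outside thin closed layers at the ends. Arrange that the interiors of $\{\psi_i=1\}$ cover $Y$. If the layers are thin enough, the set

$$D=\operatorname{supp}\dot h_1\cup(X\cap\text{layers})$$

is sparse.

Divide the functions $\psi_i$ and $1_{N_e}\prod_i(1-\psi_i)$ by their sum. This gives a partition of unity $\pi_1,\dots,\pi_N\in\mathcal A$ with supports of diameter at most $\varepsilon$ and with $\dot\pi_\nu=0$ outside $D$. All linear combinations of the $\pi_\nu$ lie in $\mathcal A$. Starting from $h=0$, this also shows that $\mathcal A$ is dense in $C(X)$.

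*Step 3: general position.* Take a smooth $0\le\chi\le1$ that equals $1$ near $D$ and has sparse support in $X$. Choose $\delta>0$ with $3\delta(1+\|\dot\chi\|)\le\varepsilon/2$. Take levels $c_l=c_0+l\delta$, $0\le l\le M$, that span the range of $h_1$ and avoid its values at the equilibria.

Let the list $(g_\nu)$ consist of the functions $\pi_\nu-1/(2N)$ and the level functions $h_1-c_l$, $l\ge1$. Their zeros lie in $O=\{x\in X:\sum\psi_i(x)>0\}$. We perturb them within the Banach space $\mathcal I$ of continuous functions that vanish outside $O$ and are constant on orbit segments in $X\setminus D$. The union $Z$ of the zero sets stays in $O$.

We claim that, generically, every $x$ has at most $d-1$ indices with $T^jx\in Z\setminus D$. Let $|J|=d$ and suppose $T^jx\in O\setminus D$ for $j\in J$. Choose $i(j)$ with $\psi_{i(j)}(T^jx)>0$. Take a small box around $x$ whose image under $T^j$ lies in $\{\psi_{i(j)}>0\}\setminus D$ for each $j\in J$. Let $K$ be the intersection of its central disc with $X$.

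Since $K\times[0,1]$ embeds in $X$, and $\dim(K\times[0,1])=\dim K+1$ [18], we have $\dim K\le d-1$. The functions $g_\nu\circ T^j$ are constant along the flow in this box. So it suffices to make the maps (5) omit $0$ on $K$.

For a small box, $T^jK$ projects injectively to the disc of $Q_{i(j)}$. Every continuous function on $T^jK$ therefore extends to an element $p(\sigma)\psi_{i(j)}$ of $\mathcal I$ with comparable norm. By Step 1 this extension vanishes on the other sets $T^{j'}K$. The components of (5) can thus be perturbed independently. Countably many boxes suffice, and Baire's theorem proves the claim. Fix such a perturbation, smaller than both $\delta/2$ and $1/(2N)$.

*Step 4: cells.* By compactness, for some $0<\eta<\delta/2$ every $x$ has at most $d-1$ indices with $T^jx\in\{\chi=0,\ \min|g_\nu|\le\eta\}$. By sparseness, at most one index has $\chi(T^jx)>0$. Hence the sign patterns on $G=\{\chi=0,\ \min|g_\nu|\ge\eta\}$ form a good family with diameters at most $\varepsilon$.

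Let $H:\mathbb R\to[0,1]$ be continuous, with $H=0$ below $-\eta$ and $H=1$ above $\eta$. Put

$$q=c_0+\sum_\nu w_\nu H(g_\nu),\qquad h'=\chi h_1+(1-\chi)q .$$

Choose the weights rationally independent, close to $\delta$ for the level functions and close to $0$ for the others. Then $h'$ takes distinct constant values on the cells, so $h'\in U_k$.

For a level function, $H(g_\nu)=1$ where $h_1\ge c_l+\delta$ and $H(g_\nu)=0$ where $h_1\le c_l-\delta$. Consequently $\|q-h_1\|\le3\delta$. Since $q$ is constant along the flow outside $D$,

$$\dot h'=\dot h_1+\dot\chi\,(h_1-q).$$

This is continuous and supported in $\operatorname{supp}\chi$, and $h'$ is constant near the equilibria. Thus $h'\in\mathcal A$ and (8) holds.

*Step 5: the limit.* Start from any element of $\mathcal A$ and apply (8) for $k=1,2,\dots$. Choose summable values of $\varepsilon$ so small that the uniform limit is near the starting function and lies in every open set $U_k$. The derivatives remain uniformly bounded. The limit is therefore basic and Lipschitz along the flow.

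Equation (6) is (1) applied to difference quotients. Lipschitz functions of time are differentiable almost everywhere. By invariance and Fubini's theorem, the quotients converge $\mu$-almost everywhere as $s\to0$, and hence in $L^2(\mu)$. Along a subsequence, each $\phi^s_{ij}$ converges weakly in $L^2((\xi_j)_*\mu)$ to a function bounded by $2L$. This gives (7) $\mu$-almost everywhere. Fubini's theorem gives the statement along trajectories. ∎

For these observables the regression problem of Ref. [1] has least-squares error zero for every invariant measure. Backfitting with exact conditional expectations is a cyclic product of orthogonal projections, so by Halperin's theorem [19] its residual tends to zero.

**iii) *The admissible regularity.*** Basic observables can also be almost Lipschitz in phase space. Let $\omega$ be a concave modulus of continuity with $\omega(r)/r\to\infty$ as $r\to0$. Let $c^\omega$ be the closure of the Lipschitz functions in the norm

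$$\|h\|+\sup_{x\ne y}\frac{|h(x)-h(y)|}{\omega(|x-y|)}.$$

*Let $X\subset\mathbb R^n$, let $T$ be bi-Lipschitz, let $m$ be odd, and let $P=\bigcup_{\ell<m}P_\ell$ be finite. Suppose that, for some $\alpha<(m+1)/2$, every subset of $X$ of diameter at most $R$ can be covered by $C(R/r)^\alpha$ sets of diameter at most $r$, for all $0<r\le R$. Then a generic $h\in c^\omega$ is basic of order $m$.*

The covering condition bounds the Assouad dimension. It holds with $m=2d+1$ on a smooth $d$-manifold, and always with $m=2n+1$. If $\omega(r)=r\log(1/r)$ near $0$, then $h$ is Hölder with every exponent below one.

*Proof.* We show that $U_k\cap c^\omega$ is dense. Functions that tend to zero uniformly, with bounded Lipschitz constants, tend to zero in $c^\omega$. By Lipschitz extension and truncation, we may therefore start from an $L$-Lipschitz $h$ that is constant on disjoint balls $B(p,3\rho)$, $p\in P$, with $2\rho\le\varepsilon_k$.

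Let $z_\nu$ be a maximal $\delta$-separated set in $\{\operatorname{dist}(x,P)\ge\rho\}$. Choose independent radii $r_\nu$, uniform in $[\delta,2\delta]$. For $0<\eta<1$ define the shells

$$S_\nu=\big\{x\in X:\big||x-z_\nu|-r_\nu\big|<\eta\delta\big\}.$$

For $|J|=(m+1)/2$ and labels $\nu(j)$, call the event $\bigcap_{j\in J}T^{-j}S_{\nu(j)}\ne\emptyset$ *bad*. It is possible only if the set $A=\bigcap_{j\in J}T^{-j}B(z_{\nu(j)},3\delta)$ is nonempty. For small $\delta$ the labels are then distinct, because $|T^lz-z|$ is bounded below for $0<l<m$ and $\operatorname{dist}(z,P)\ge\rho/2$.

All constants below are independent of $\delta$ and $\eta$. The set $A$ has diameter $O(\delta)$, so $O(\eta^{-\alpha})$ pieces of diameter $\eta\delta$ cover it. A given piece can meet all the sets $T^{-j}S_{\nu(j)}$ only if each of the $|J|$ radii lies in a fixed interval of length $O(\eta\delta)$. A bad event thus has probability $O(\eta^{|J|-\alpha})$.

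Since $T$ is bi-Lipschitz and the $z_\nu$ are separated, each possible bad event shares radii with at most $\Gamma=O(1)$ others. By the Lovász local lemma [20], all bad events can be avoided if their probabilities are at most $1/[e(\Gamma+1)]$. This holds for some $\eta>0$ independent of $\delta$.

Split $G=X\setminus\bigcup S_\nu$ according to which balls $B(z_\nu,r_\nu)$ contain the point. Points in none of them lie within $\rho$ of $P$, and we group these by the nearest $p$. The cells form a good family and are at least $2\eta\delta$ apart. Each cell either has diameter at most $4\delta$ or lies in some $B(p,\rho)$, where $h$ is constant.

We can therefore give $h$ distinct constant values on the cells by a correction of size at most $(4L+1)\delta$. Its Lipschitz constant on $G$ is at most $(4L+1)/\eta$. Extend it to $X$ with the same bounds and let $\delta\to0$. ∎

**iv) *The obstruction for smooth observables.*** Vitushkin and Henkin [21] showed that Kolmogorov's theorem fails for $C^1$ inner functions. We need more, because the function to be represented is determined by the observable itself.

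*Let $S\subset\mathbb R^n$ be a smooth two-dimensional surface containing a point that is not periodic under $T=F_{-\tau}$. Let $1\le r\le\infty$. For generic $h\in C^r(\mathbb R^n)$, neither $\dot h$ nor $h\circ T^{-1}$ equals $\sum_{j<m}\phi_j(\xi_j)$ on $S$, for any $m$ and any locally bounded Borel functions $\phi_j$.*

This applies to every attracting set containing a hyperbolic periodic orbit with an unstable direction, since the set contains the unstable manifold. It applies whether or not $F$ is additive.

*Proof.* Fix $m$, and let $f_h$ denote either target. Shrink $S$ to a bounded patch with coordinates $(u,v)$, on which $F\ne0$ and whose images $T^jS$, $-1\le j<m$, have disjoint closures. It suffices to show, for each $M$, that the observables admitting a representation with $|\phi_j|\le M$ are nowhere dense.

Let $\mathcal U\subset C^r$ be open and nonempty. Consider pairs $(h,p)$ with $h\in\mathcal U$ smooth, $p\in S$, and $\partial_u\xi_j(p)\ne0$ for all $j$. Such pairs exist because the points $T^jp$ are distinct.

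We use the classical counting of derivatives that goes back to Hilbert and Ostrowski (see [21]). Put $k=2m-1$. Let $A(h,p)$ be the matrix with entries $\partial^\beta(\xi_j^{\,l})(p)$, where derivatives are taken in $(u,v)$. Its rows are indexed by $0\le j<m$ and $0\le l\le k$, and its columns by $|\beta|\le k$. It has $2m^2$ rows and $2m^2+m$ columns, so its kernel is nontrivial. Choose a pair $(h,p)$ that maximizes the rank. A nonzero kernel vector defines a differential operator $\mathcal D_p$ at $p$, of some exact order $k'\le k$.

A small perturbation of $h$ makes $\mathcal D_pf_h\ne0$ without changing the $k'$-jets of the $\xi_j$ at $p$:

- For $f_h=h\circ T^{-1}$, perturb $h$ near $T^{-1}p$.
- For $f_h=\dot h$, add a homogeneous polynomial $q$ of degree $k'+1$ in $x-p$, cut off near $p$. The $k'$-jet of $\dot q$ is $F(p)\cdot\nabla q$. This can be any homogeneous polynomial of degree $k'$, so we can choose one that $\mathcal D_p$ does not annihilate.

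After the perturbation, $\mathcal D_p$ is still in the kernel. By lower semicontinuity the rank is still maximal, and hence constant near $p$. So $\mathcal D_p$ extends to an operator $\mathcal D$ with smooth coefficients that annihilates all $\xi_j^{\,l}$, $l\le k$, near $p$. By Taylor's theorem it annihilates $\phi(\xi_j)$ for every smooth $\phi$. Let $w=\mathcal D^*\psi$, where $\psi\ge0$ is a small bump at $p$. Then

$$\iint w\,\phi(\xi_j)\,du\,dv=0,\qquad\iint w\,f_h\,du\,dv\ne0. \tag{9}$$

If $\tilde h$ is $C^1$-close to $h$, then $(\tilde\xi_j,v)$ are coordinates on a rectangle containing $\operatorname{supp}w$. Changing variables gives

$$\iint w\,\phi(\tilde\xi_j)\,du\,dv=\int\phi(y)\,\tilde\rho_j(y)\,dy,$$

where $\tilde\rho_j\in L^1$ depends continuously on $\tilde h\in C^1$. By (9), $\tilde\rho_j=0$ at $\tilde h=h$.

A representation of $f_{\tilde h}$ with $|\phi_j|\le M$ would give $|\iint wf_{\tilde h}|\le M\sum_j\|\tilde\rho_j\|_1$. The right side tends to zero as $\tilde h\to h$, while the left side does not. So a neighborhood of $h$ contains no such observable. ∎

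We now return to the examples of Ref. [1]. Their Chua oscillator is

$$\dot x_1=a\big(m_0x_1-\tfrac13m_1x_1^3+x_2\big),\qquad\dot x_2=x_1-x_2+x_3,\qquad\dot x_3=-bx_2,$$

with $am_1\neq0$. A generic statement does not decide the particular observable $y=x_1$, so we treat $m=3$ directly. Eliminating $x_2$ and $x_3$ and putting $\theta=t/\tau$ gives

$$y_{\theta\theta\theta}=\tau\,\big[cy^3+(am_0-1)y\big]_{\theta\theta}+O(\tau^2),\qquad c=-am_1/3 .$$

Prescribe $y=\xi_0,\xi_1,\xi_2$ at $\theta=0,-1,-2$. By the implicit function theorem, the solution is analytic in $(\xi,\tau)$ near zero. At $\tau=0$ it is the interpolating quadratic $p$. The cubic part of its first-order correction is $c$ times a primitive of $p^3$, minus the quadratic interpolant of that function. The cubic part of $\dot\xi_0=y_\theta(0)/\tau$ is therefore

$$c\Big[\xi_0^3-\tfrac32\int_{-1}^0p^3\,d\theta+\tfrac12\int_{-2}^{-1}p^3\,d\theta\Big]+O(\tau).$$

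The coefficient of $\xi_0\xi_1\xi_2$ in $p^3$ is $-\frac32\theta^2(\theta+1)^2(\theta+2)^2$, whose integral over either interval is $-4/35$. Hence

$$\frac{\partial^3\dot\xi_0}{\partial\xi_0\,\partial\xi_1\,\partial\xi_2}(0)=-\frac{4}{105}\,a\,m_1+O(\tau). \tag{10}$$

This derivative is meromorphic in $\tau$, so it is defined and nonzero outside a discrete set of delays. For all other delays, the three-dimensional delay equation near the origin is not additive, although the original equations are. Mixed terms of this kind are also discussed in Ref. [8].

For the Lorenz system at the standard parameters, let $X$ be the global attractor, and cut off the field far from it. Volume contraction leaves $X$ without interior, so $d\le2$. It contains the two-dimensional unstable manifolds of the two nonzero equilibria, so $d=2$. For all sufficiently small delays, our results give:

- A generic continuous observable obeys an exact additive recurrence with five delay coordinates, and none with four.
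- A dense set of observables obeys (6) and (7) with $m=5$.
- A generic observable in $c^\omega$ is basic of order seven.
- A generic smooth observable has no exact additive model of any order.

The topology of the Lorenz attractor is therefore no obstacle to additive reconstruction in low dimension.

In summary, $2d+1$ delays of one observable give an exact additive model. This is the count in Gutman's embedding theorem, and for $d\ge2$ it is the exact generic threshold for additive prediction. Every finite-dimensional system satisfying (4) occurs as an invariant set of an additive map. Moreover, if a measured signal already gives a delay embedding, every observable is a continuous function of its delay vector. A causal nonlinear filter then turns that signal into a basic one while changing it arbitrarily little.

These are existence theorems, and we give no method for learning that filter from finite or noisy data. The embedded set is invariant but need not attract its neighborhood. The conjugacy is topological, so Lyapunov exponents must be computed after decoding the original variables by (1). The functions in (7) may be discontinuous and its solutions need not be unique, so prediction rests on the continuous equations (2) and (6). Result iv) excludes neither good approximate fits nor special smooth observables. We leave open whether every flow covered by ii) has some observable for which (7) holds with continuous functions and unique solutions.

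---

[1] M. Abel, K. Ahnert, J. Kurths, and S. Mandelj, Phys. Rev. E **71**, 015203(R) (2005).

[2] F. Takens, in *Dynamical Systems and Turbulence*, Lecture Notes in Math. **898** (Springer, 1981), p. 366.

[3] T. Sauer, J. A. Yorke, and M. Casdagli, J. Stat. Phys. **65**, 579 (1991).

[4] Y. Gutman, *Takens' embedding theorem with a continuous observable*, arXiv:1510.05843. For group actions, and the use of Ostrand's covering theorem in embedding problems, see Y. Gutman, M. Levin, and T. Meyerovitch, arXiv:2305.17717.

[5] A. N. Kolmogorov, Dokl. Akad. Nauk SSSR **114**, 953 (1957).

[6] P. A. Ostrand, Bull. Amer. Math. Soc. **71**, 619 (1965).

[7] Y. Sternfeld, Israel J. Math. **50**, 13 (1985).

[8] K. Slote and J. Fish, *Higher-Order Kolmogorov-Arnold Networks for Dynamics*, arXiv:2610.02637.

[9] R. Chen and R. S. Tsay, J. Amer. Statist. Assoc. **88**, 955 (1993).

[10] J. Huang, J. Kurths, and Y. Tang, *Kolmogorov-Arnold Reservoir Computing*, arXiv:2606.19984.

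[11] T. Hedberg, appendix to H. S. Shapiro, *Topics in Approximation Theory* (Springer, 1971); J.-P. Kahane, J. Approx. Theory **13**, 229 (1975).

[12] J. Kulesza, Ergodic Theory Dynam. Systems **15**, 939 (1995); E. Lindenstrauss, J. Anal. Math. **67**, 231 (1995).

[13] W. Hurewicz and H. Wallman, *Dimension Theory* (Princeton University Press, 1941).

[14] A. S. Kechris, *Classical Descriptive Set Theory* (Springer, 1995).

[15] J. A. Yorke, Proc. Amer. Math. Soc. **22**, 509 (1969).

[16] B. L. Fridman, Dokl. Akad. Nauk SSSR **177**, 1019 (1967).

[17] R. Bowen and P. Walters, J. Differential Equations **12**, 180 (1972).

[18] W. Hurewicz, Ann. of Math. **36**, 194 (1935).

[19] I. Halperin, Acta Sci. Math. (Szeged) **23**, 96 (1962).

[20] N. Alon and J. H. Spencer, *The Probabilistic Method* (Wiley), Chap. 5.

[21] A. G. Vitushkin and G. M. Henkin, Russian Math. Surveys **22**(1), 77 (1967).
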